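\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\newtheorem*{thm4}{Theorem 4}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{conj}{Conjecture}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On zeros of the Alexander polynomial of a positive braid link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a zero $\alpha$ of the Alexander polynomial of a non-split closed positive 3-braid lies on the unit circle whenever $\Re(\alpha)\geq\frac{9-2\sqrt{34}}{10}|\alpha|$, and that this constant is best possible. In particular the right half of the unit disk contains no zeros, as predicted by Dunfield and Tiozzo. For any number of strands we obtain a circle theorem and sharp bounds on $|\alpha|$, with an application to log-concavity of the Conway polynomial.
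\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 2024 Dunfield and Tiozzo \cite{DT}, following an observation of Dehornoy \cite{De}, plotted the zeros of the Alexander polynomials of thousands of closed positive 3-braids. One of their predictions is the following.

\begin{conj}[Dunfield--Tiozzo]
Let a knot $K$ be the closure of a positive 3-braid. Then $\Delta_K(t)$ has no zero $\alpha$ with $|\alpha|<1$ and $\Re(\alpha)>0$.
\end{conj}

In \cite{DT} this statement is derived from a further conjecture about Burau matrices, which we neither use nor prove. The following results on closed positive braids are known.
\medskip

\noindent
1) The Conway polynomial has non-negative coefficients (\cite{VB}, \cite{Cr}). Hence there is no positive real zero other than $1$.
\medskip

\noindent
2) For three strands, an explicit region of area about $0.91$ around the origin contains no zeros, and roughly two thirds of the zeros, or more, lie on the unit circle \cite{DT}.
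\medskip

\noindent
3) If the fiber surface is a plumbing of Hopf bands along a tree, then every zero is real or lies on the unit circle \cite{A}. For a Lorenz knot the zeros lie in an annulus determined by the genus and the braid index \cite{De}.
\medskip

Our approach comes from the work of Lyubich and Murasugi \cite{LM} on two-bridge knots. They view a bound on the zeros as a stability statement for a matrix, and verify Lyapunov's inequality by showing that a band matrix is positive definite. We do this for the recurrence defined by the Burau representation. For three strands the band matrices are either diagonally dominant or sums of squares. For more strands the natural tridiagonal Lyapunov form decreases only up to an area term, and the main work is to bound that area.

A \emph{positive $n$-braid link} will mean the closure of a word in the generators $\sigma_1,\ldots,\sigma_{n-1}$ in which every generator occurs and no inverse occurs. (If a generator is missing, the closure is split and its Alexander polynomial vanishes.) We always take $n\geq3$. Put
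\[
\gamma=\frac{9-2\sqrt{34}}{10}=-0.26619\ldots,\qquad \theta_0=\arccos\gamma\approx105.44^\circ .
\]

Our results are as follows. The first one contains Conjecture 1.

\begin{thm1}
Let $\alpha$ be a zero of the Alexander polynomial of a positive 3-braid link. If $|\arg\alpha|\leq\theta_0$, then $|\alpha|=1$. The angle $\theta_0$ cannot be increased, even for knots.
\end{thm1}

\begin{thm2}
Let $\alpha=re^{i\theta}$, $0<r<1$, $|\theta|<\pi$, be a zero of the Alexander polynomial of a positive $n$-braid link. Then
\[
|1+\alpha|\leq 2\sqrt r\,\cos\frac{\pi}{n}+2r\sqrt{\tan\frac{|\theta|}{2}} .
\]
Consequently, every zero with $|\arg\alpha|\leq 32/n^4$ lies on the unit circle, and a neighborhood of the interval $(0,1)$, independent of $n$, contains no zeros.
\end{thm2}

\begin{thm3}
Let $r_n=\bigl(\sqrt{1+\cos^2(\pi/n)}-\cos(\pi/n)\bigr)^2$. Every zero $\alpha$ of the Alexander polynomial of a positive $n$-braid link satisfies
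\[
3-\sqrt8<r_n\leq|\alpha|\leq r_n^{-1}<3+\sqrt8 .
\]
For each $n$ the constant $r_n$ is best possible, even for knots.
\end{thm3}

The constant $r_3=(3-\sqrt5)/2$ already appears in \cite{DT}.

Write the Conway polynomial as $\nabla(z)=z^h(a_0+a_1z^2+\cdots+a_gz^{2g})$ with $a_0a_g\neq0$. Stoimenow \cite{St} conjectured that for a positive link this sequence is log-concave, that is, $a_k^2\geq a_{k-1}a_{k+1}$ for $0<k<g$. We do not prove his conjecture in general, but Theorems 1--3 give the following part of it.

\begin{thm4}
The sequence $a_0,\ldots,a_g$ is log-concave for every positive 3-braid link. For each $n$, it is log-concave for all but finitely many positive $n$-braid links.
\end{thm4}

Positivity is essential, and zeros off the circle do occur.

\begin{example}
The closure of $(\sigma_1\sigma_2^{-1})^2$ has $\Delta(t)=1-3t+t^2$, with a zero in $(0,1)$.
\end{example}

\begin{example}
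The knot $10_{152}$ is a closed positive 3-braid, and it has the zero $-1.85\ldots$ (an observation of Hirasawa, see \cite{LM}).
\end{example}

\section{A Lyapunov criterion with a variable parameter}

Let $E$ be the identity matrix and let $\rho(M)$ be the spectral radius of $M$. By Lyapunov's theorem, the eigenvalues of $M$ have negative real parts if $-(VM+M^*V)$ is positive definite for some positive definite $V$. We need a version in which the eigenvalue parameter may change from row to row. In control theory it is known as the circle criterion \cite{Z}. Let
\[
Q(\xi,\eta)=u_1|\xi|^2+2\Re(u_2\,\xi\bar\eta)+u_3|\eta|^2,\qquad u_1,u_3\in\mathbb R,\ u_2\in\mathbb C .
\]

\begin{lem}\label{lyap}
Let $X,Y$ be square matrices, and let $Z$ be a diagonal matrix whose entries $z_k$ satisfy $Q(z_k,1)\leq0$. If
\[
W=u_1X^*X+u_2Y^*X+\bar u_2X^*Y+u_3Y^*Y
\]
is positive definite, then $X-ZY$ is invertible.
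\end{lem}

\begin{proof}
If $Xx=ZYx$, then $x^*Wx=\sum_kQ(z_k,1)\,|(Yx)_k|^2\leq0$. Hence $x=0$.
\end{proof}

Lyapunov's statement is the case $X=V^{1/2}M$, $Y=V^{1/2}$, $Z=zE$, $Q=-2\Re(\xi\bar\eta)$.

\section{Positive braids}

Let $\beta=\sigma_{i_N}\cdots\sigma_{i_1}$ be a positive word containing every generator. We write
\[
t=re^{i\theta},\qquad s=\sqrt r\,e^{i\theta/2},\qquad q=-t,\qquad \kappa=\frac{s}{1+t}.
\]
For $x=(x_1,\ldots,x_{n-1})\in\mathbb C^{n-1}$ put $x_0=x_n=0$. Let $R_i$ be the linear map which changes only the $i$-th coordinate, by the rule
\begin{equation}\label{rule}
x_i\longmapsto qx_i+s(x_{i-1}+x_{i+1}).
\end{equation}
The reduced Burau matrix of $\sigma_i$ acts by $y_i\mapsto ty_{i-1}-ty_i+y_{i+1}$, and the substitution $y_j=s^jx_j$ turns it into $R_i$. So the characteristic polynomial of
\[
B(t)=R_{i_N}\cdots R_{i_1}
\]
has coefficients in $\mathbb Z[t]$. We have $\det B(t)=q^N$, and $B(0)=0$ because every generator occurs. Burau's formula (see \cite{KT}) states that
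\begin{equation}\label{burau}
\det(E-B(t))=(1+t+\cdots+t^{n-1})\,\Delta(t),
\end{equation}
where $\Delta$ is the Alexander polynomial of the closure, normalized by $\Delta(0)=1$. The set of zeros of $\Delta$ is invariant under $\alpha\mapsto\bar\alpha$ and $\alpha\mapsto1/\alpha$. A point $t$ with $|t|<1$ is a zero if and only if $1$ is an eigenvalue of $B(t)$.

Our Lyapunov form is the tridiagonal form
\[
H(x)=\Re(s+s^{-1})\sum_i|x_i|^2-2\Re\sum_i\bar x_ix_{i+1}.
\]
For $|t|=1$ it is Squier's form \cite{Sq}. For $0<t<1$ the rule \eqref{rule} is a step of successive over-relaxation, and $H$ is the energy in the Ostrowski--Reich theorem \cite{Va}.

\begin{lem}\label{energy}
Suppose $R_i$ changes the $i$-th coordinate of $x$ from $p$ to $p'=p+v$. Then
\[
H(R_ix)-H(x)=-\Bigl(\frac1{\sqrt r}-\sqrt r\Bigr)\Bigl(|v|^2\cos\frac\theta2+2\Im(\bar vp')\sin\frac\theta2\Bigr).
\]
If $|t|=1$ and $|\theta|<2\pi/n$, then all eigenvalues of $B(t)$ have modulus $1$.
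\end{lem}

\begin{proof}
By \eqref{rule}, $2(x_{i-1}+x_{i+1})=(s^{-1}+s)(p+p')+(s^{-1}-s)v$. Also $|p'|^2-|p|^2=\Re(\bar v(p+p'))$. Hence
\[
H(R_ix)-H(x)=\Im(s^{-1}+s)\,\Im(\bar v(p+p'))-\Re(s^{-1}-s)\,|v|^2,
\]
which is the stated formula. For $r=1$ the form $H$ is therefore invariant. Its least eigenvalue is then $2\cos(\theta/2)-2\cos(\pi/n)$, which is positive for $|\theta|<2\pi/n$.
\end{proof}

The next lemma will give all our sharpness statements.

\begin{lem}\label{limit}
Suppose the closure of $\beta$ is a knot, $0<|t_1|<1$ and $\rho(B(t_1))>1$. Then some point of the open segment from $0$ to $t_1$ is a limit of zeros of Alexander polynomials of positive $n$-braid knots.
\end{lem}

\begin{proof}
By continuity, at some point $t_0$ of the segment $B(t_0)$ has an eigenvalue $\chi$ of modulus $1$. The polynomial $\det(\chi E-B(t))$ vanishes at $t_0$ but not at $0$. Approximate $\chi$ by roots of unity $\chi'$ of order $m$ prime to $n$. By Hurwitz's theorem, $\det(\chi'E-B(t))$ has a zero $t'$ tending to $t_0$. Then $B(t')^m$ has the eigenvalue $1$, and the closure of $\beta^m$ is a knot.
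\end{proof}

\section{Theorem 1: The case of three strands}

\begin{thm1}
If $\alpha$ is a zero of the Alexander polynomial of a positive 3-braid link and $|\arg\alpha|\leq\theta_0$, then $|\alpha|=1$. The angle $\theta_0$ cannot be increased, even for knots.
\end{thm1}

Let $J$ be the matrix interchanging the two coordinates. Then $R_2=JR_1J$ and $R_1R_2R_1=sqJ$. For $c\geq0$ put
\[
M_c=JR_1^c=\begin{bmatrix}0&1\\ q^c&\kappa(1-q^c)\end{bmatrix}.
\]
Since $R_2^cR_1^d=M_cM_d$, the matrix $B(t)$ is conjugate to a product of matrices $M_c$ with $c\geq1$. We first remove the exponents equal to $1$.

\begin{lem}\label{reduce}
Let $0<|t|<1$. If every non-empty product of matrices $M_c$ with $c\geq2$ has spectral radius less than $1$, then so does every non-empty product with $c\geq1$.
\end{lem}

\begin{proof}
We have
\[
M_cM_0M_d=M_{c+d}\quad(c,d\geq0),\qquad M_cM_1M_d=sq\,M_{c-1}M_{d-1}\quad(c,d\geq1).
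\]
For $c\geq2$ the matrix $M_1M_c=R_2R_1^c$ is conjugate to $sq\,M_{c-2}$. Using these rules and cyclic permutations, any product reduces to a power of $sq$ times one of the following: a product with all $c\geq2$; the matrix $M_1$ or $M_1^2$; the matrix $M_0=J$ or $M_0M_c=R_1^c$.

The eigenvalues of $M_1$ are $se^{\pm i\pi/3}$, so the first two types have spectral radius less than $1$. The third type has spectral radius $1$. But it can be reached from a product with all $c\geq1$ only after a factor $sq$ has been extracted, and $|sq|<1$.
\end{proof}

\begin{lem}\label{ray}
If $0<r<1$, and $0\leq\theta\leq\pi/2$ or $\theta=\theta_0$, then $\rho(B(t))<1$.
\end{lem}

\begin{proof}
By Lemma \ref{reduce} it suffices to consider $M=M_{c_m}\cdots M_{c_1}$ with all $c_k\geq2$. As $r\to0$ each factor tends to the same nilpotent matrix, so $\rho(M)\to0$. Hence it is enough to show that for $0<r<1$ the matrix $M$ has no eigenvalue $\chi$ of modulus $1$.

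Extend $c_k$ periodically. An eigenvector gives a non-zero sequence $(x_k)_{k\in\mathbb Z}$ with $x_{k+m}=\chi x_k$ and
\[
x_{k+1}-\kappa x_k=q^{c_k}(x_{k-1}-\kappa x_k).
\]
Identify the sequences satisfying $x_{k+m}=\chi x_k$ with $\mathbb C^m$. The shift $(Sx)_k=x_{k+1}$ is unitary, and the recurrence says $(X-ZY)x=0$, where
\[
X=S-\kappa E,\qquad Y=S^{-1}-\kappa E,\qquad Z=\operatorname{diag}(q^{c_k}).
\]
We shall contradict Lemma \ref{lyap}. Write $r=e^{-2a}$, $\theta=2b$ and $y=\sinh^2a$. Then
\begin{equation}\label{kappa}
\kappa=\kappa_1+i\kappa_2=\frac{\cosh a\cos b+i\sinh a\sin b}{\cosh2a+\cos\theta},\qquad
|\kappa|^{-2}=2(\cosh 2a+\cos\theta).
\end{equation}

a) Take $Q=|\xi|^2-r^4|\eta|^2$. Then $Q(q^c,1)\leq0$ for $c\geq2$, and
\[
W=(1-r^4)(1+|\kappa|^2)E-(\bar\kappa-r^4\kappa)S-(\kappa-r^4\bar\kappa)S^{-1}.
\]
This cyclic tridiagonal matrix is positive definite under the dominance condition
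\[
(1-r^4)(1+|\kappa|^2)>2|\bar\kappa-r^4\kappa| .
\]
Since $|\bar\kappa-r^4\kappa|^2=(1-r^4)^2|\kappa|^2+4r^4\kappa_2^2$, the condition holds if $(1-r^4)(1-|\kappa|^2)>4r^2\kappa_2$. By \eqref{kappa} this is
\begin{equation}\label{dom}
\cosh a\,\cosh2a\,(2\cosh2a+2\cos\theta-1)>\sin b .
\end{equation}
For $0\leq\theta\leq\pi/2$ the left side exceeds $1$. This already proves Conjecture 1.

For $\theta=\theta_0$ we have $\sin b<0.796$. If $y\geq1/16$, then $\cosh2a\geq9/8$, and the left side of \eqref{dom} exceeds $\frac98(\frac54+2\gamma)>0.807$. It remains to treat $\theta=\theta_0$ and $0<y\leq1/16$.
\medskip

b) Put $K=\kappa_1^2$ and $\varepsilon=\kappa_2/\kappa_1=\tanh a\tan b$. For $\nu>0$ let $\mu=(\nu-\nu^{-1})/2$, and take
\[
Q=(\nu-K\mu)\frac{|\xi|^2+|\eta|^2}{2}+K\bigl(\mu\Re(\xi\bar\eta)+\Im(\xi\bar\eta)\bigr)-\frac{1-K}{\varepsilon}\cdot\frac{|\eta|^2-|\xi|^2}{2}.
\]
On an eigenvector of $S$ with eigenvalue $e^{i\omega}$, the matrix $W$ acts by the scalar $Q(\xi,\eta)$, where $\xi=e^{i\omega}-\kappa$ and $\eta=e^{-i\omega}-\kappa$. For these values
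\begin{gather*}
\tfrac12(|\xi|^2+|\eta|^2)=(1-\kappa_1\cos\omega)^2+K\sin^2\omega+\kappa_2^2,\qquad
|\eta|^2-|\xi|^2=4\kappa_2\sin\omega,\\
\Re(\xi\bar\eta)=\tfrac12(|\xi|^2+|\eta|^2)-2\sin^2\omega,\qquad
\Im(\xi\bar\eta)=2(\cos\omega-\kappa_1)\sin\omega .
\end{gather*}
Substitution gives
\[
Q(\xi,\eta)=\nu\Bigl(1-\kappa_1\cos\omega-\frac{\kappa_1}{\nu}\sin\omega\Bigr)^2+\nu\kappa_2^2>0 .
\]
So $W$ is positive definite for every $\nu>0$.
\medskip

c) We now choose $\nu$ so that $Q(q^c,1)\leq0$ for all $c\geq2$. Put $m_c=\mu\cos c(\theta-\pi)+\sin c(\theta-\pi)$. After division by $r^c$ the required inequality is
\begin{equation}\label{need}
(\nu-K\mu)\cosh2ca+Km_c\leq\frac{1-K}{\varepsilon}\sinh2ca .
\end{equation}
Equivalently $KG_c\leq F_c$, where
\[
F_c=\cot b\,\frac{\sinh2ca}{\tanh a}-\nu\cosh2ca,\qquad
G_c=\cot b\,\frac{\sinh2ca}{\tanh a}-\mu\cosh2ca+m_c .
\]
Let $p=\frac12-\gamma$. The equation $20\gamma^2-36\gamma-11=0$ says that $\sqrt{1-p^2}=\frac23\sin\theta_0$. We take $\nu=p/\sqrt{1-p^2}$ and put $K_0=1/(2+2\gamma)$. To five decimals,
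\begin{gather*}
\cot b=0.76128,\qquad \nu=1.19230,\qquad \mu=0.17680,\qquad K_0=0.68138,\\
m_2=-0.66491,\qquad m_3=0.56287,\qquad \sqrt{1+\mu^2}=1.01551 .
\end{gather*}
By \eqref{kappa}, for $y\leq1/16$,
\[
K=\frac{K_0(1+y)}{(1+y/\cos^2b)^2}\leq\frac{K_0(1+y)}{1+5.45y}\leq\frac{K_0}{1+4y}.
\]

For $c\geq4$ replace $m_c$ by its upper bound $\sqrt{1+\mu^2}$. After division by $\cosh2ca$, the left side of \eqref{need} then decreases with $c$ and the right side increases. So it suffices to treat $c=2,3,4$, with this replacement for $c=4$. We use the following expansions.
\[
\begin{array}{c|l|l}
c&\sinh2ca/\tanh a&\cosh2ca\\ \hline
2&4+12y+8y^2&1+8y+8y^2\\
3&6+38y+64y^2+32y^3&1+18y+48y^2+32y^3\\
4&8+88y+272y^2+320y^3+128y^4&1+32y+160y^2+256y^3+128y^4
\end{array}
\]
For $0<y\leq1/16$ they give
\[
\begin{array}{ll}
F_2\geq1.8,& G_2\leq2.21+8.1y,\\
F_3\geq F_3(0)(1+2y),\qquad& G_3\leq G_3(0)(1+6y),\\
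F_4\geq4.89+28.8y,& G_4\leq6.93+73.4y,
\end{array}
\]
where $F_3(0)=3.375\ldots$ and $G_3(0)=4.953\ldots$ are the values at $y=0$. Hence $K_0G_c\leq(1+4y)F_c$ for $c=2$ and $c=4$. The same holds for $c=3$ once we show the exact equality $K_0G_3(0)=F_3(0)$.

This equality reads
\[
6(1-K_0)\cot b=\nu-K_0\mu(1+\cos3\theta_0)-K_0\sin3\theta_0 .
\]
Here $K_0(1+\cos3\theta_0)=2p^2$ and $\nu-2p^2\mu=2p\sqrt{1-p^2}=\frac43p\sin\theta_0$. Further,
\[
\sin3\theta_0=-2p(1+2\gamma)\sin\theta_0,\qquad 1-K_0=(1+2\gamma)K_0,\qquad \cot b=\frac{\sin\theta_0}{1-\gamma}.
\]
So the equality becomes $18(1+2\gamma)=(1-\gamma)(1-2\gamma)(7+10\gamma)$, that is, $(\gamma+1)(20\gamma^2-36\gamma-11)=0$. This proves \eqref{need}, and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Consider the sector $|t|\leq1$, $|\arg t|\leq\theta_0$. On its boundary $\rho(B(t))\leq1$. For the two radii this follows from Lemma \ref{ray} and complex conjugation. For the arc it follows from Lemma \ref{energy}, as $\theta_0<2\pi/3$. By the maximum principle the polynomials $\tr B(t)^j$, $j\geq1$, are bounded by $2$ on the sector. Hence $\rho(B(t))\leq1$ on the whole sector.

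Suppose $\alpha$ is a zero in the sector with $|\alpha|<1$. By Lemma \ref{ray} it is an interior point. The eigenvalues of $B(\alpha)$ are $1$ and $(-\alpha)^N\neq1$, so the first one extends to a holomorphic eigenvalue near $\alpha$. Its modulus has a maximum at $\alpha$, so it is identically $1$. Then $\Delta$ vanishes identically by \eqref{burau}, a contradiction.

For sharpness take $\beta=\sigma_2^3\sigma_1^3$, so that $B=M_3^2$. The eigenvalues of $M_3$ are $s^3\zeta^{\pm1}$, where $\zeta+\zeta^{-1}=t+t^{-1}-1$. Thus $\rho(M_3)>1$ if and only if $(t+t^{-1}-1)/2$ lies outside the ellipse with semiaxes $\cosh3a$ and $\sinh3a$:
\[
\frac{(\cosh2a\cos\theta-\frac12)^2}{\cosh^23a}+\frac{\sinh^22a\,\sin^2\theta}{\sinh^23a}>1 .
\]
As $a\to0$ the left side tends to $1+(20\cos^2\theta-36\cos\theta-11)/36$, which exceeds $1$ for $\theta_0<\theta<\pi$. By Lemma \ref{limit}, each such ray contains a limit of zeros inside the punctured unit disk.
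\end{proof}

\section{Theorem 2: The case of any number of strands}

\begin{thm2}
If $\alpha=re^{i\theta}$, $0<r<1$, $|\theta|<\pi$, is a zero of the Alexander polynomial of a positive $n$-braid link, then
\begin{equation}\label{region}
|1+\alpha|\leq 2\sqrt r\,\cos\frac{\pi}{n}+2r\sqrt{\tan\frac{|\theta|}{2}} .
\end{equation}
Every zero with $|\arg\alpha|\leq 32/n^4$ lies on the unit circle, and a neighborhood of $(0,1)$, independent of $n$, contains no zeros.
\end{thm2}

A generator may be absent from an arbitrarily long part of the word. We therefore use seminorms which do not increase under monotone changes of time. They are Wiener's quadratic variation and its dual, a pair familiar in dispersive equations \cite{HHK}. For $N$-periodic $f,g:\mathbb Z\to\mathbb C$ let
\begin{gather*}
V(f)^2=\max_{k_0\leq\cdots\leq k_m=k_0+N}\ \sum_{j=1}^m|f(k_j)-f(k_{j-1})|^2,\\
\langle f,g\rangle=\sum_{k=1}^Nf(k)\,\overline{(g(k)-g(k-1))},\qquad
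U(f)=\sup_{V(g)\leq1}|\langle f,g\rangle| .
\end{gather*}
Then $|\langle f,g\rangle|\leq U(f)V(g)$.

\begin{lem}\label{var}
(i) If $\varphi:\mathbb Z\to\mathbb Z$ is non-decreasing and $\varphi(k+N)=\varphi(k)+N$, then $V(f\circ\varphi)\leq V(f)$ and $U(f\circ\varphi)\leq U(f)$.

(ii) Suppose a period is divided into intervals, and $f$ equals $v_j$ on the $j$-th interval. Put $d=(\sum_j|v_j|^2)^{1/2}$. Then $V(f)\leq2d$ and $U(f)\leq d$.
\end{lem}

\begin{proof}
(i) The claim for $V$ is immediate. Let $\psi(j)=\max\{k:\varphi(k)\leq j\}$, a map of the same kind as $\varphi$. Then $\varphi(k)=j$ exactly when $\psi(j-1)<k\leq\psi(j)$. So $\langle f\circ\varphi,g\rangle=\langle f,g\circ\psi\rangle$, and the claim for $U$ follows.

(ii) In computing $V(f)$ we need at most one point, modulo $N$, from each interval. So $V(f)\leq2d$ by the triangle inequality. In $\langle f,g\rangle$ the increments of $g$ telescope over each interval, and Cauchy's inequality gives $|\langle f,g\rangle|\leq d\,V(g)$.
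\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $t=\alpha$, and put
\[
\delta=1-2|\kappa|\cos\frac\pi n,\qquad \lambda=\frac{t}{1+t}.
\]
If $\delta\leq0$, then \eqref{region} holds. Assume $\delta>0$. The symmetric tridiagonal matrix of size $n-1$ with diagonal entries $1$ and off-diagonal entries $-|\kappa|$ has least eigenvalue $\delta$. Hence for non-negative vectors $u,f$ with $u_0=u_n=0$,
\begin{equation}\label{comp}
u_i\leq|\kappa|(u_{i-1}+u_{i+1})+f_i\ \text{ for all } i\quad\Longrightarrow\quad \|u\|\leq\|f\|/\delta
\end{equation}
in the Euclidean norm. To see this, multiply by $u_i$ and sum over $i$.

Extend $i_k$ periodically. A fixed vector of $B(t)$ gives a non-zero $N$-periodic sequence of vectors with $x(k)=R_{i_k}x(k-1)$. Let $v(k)$ be the change of the coordinate $i_k$ at step $k$, and put
\[
d_i^2=\sum_{1\leq k\leq N,\ i_k=i}|v(k)|^2,\qquad D=\sum_id_i^2 .
\]
Regard each coordinate $x_i$ as a function of $k$. Summing the formula of Lemma \ref{energy} over a period and using $r\neq1$, we obtain
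\begin{equation}\label{area}
D=-2\tan\frac\theta2\ \Im\sum_i\langle x_i,x_i\rangle .
\end{equation}

Let $\varphi_i(k)$ be the largest $j\leq k$ with $i_j=i$. At such a step $j$ the rule \eqref{rule} gives $x_i(j)=\kappa(x_{i-1}(j)+x_{i+1}(j))+\lambda v(j)$. Since $x_i$ does not change between these steps,
\begin{equation}\label{sample}
x_i=\kappa\,(x_{i-1}+x_{i+1})\circ\varphi_i+\lambda\,v\circ\varphi_i .
\end{equation}
If $D=0$, then each $x_i$ is constant, and \eqref{sample} and \eqref{comp} force $x=0$. So $D>0$. By \eqref{sample} and Lemma \ref{var},
\begin{align*}
U(x_i)&\leq|\kappa|\bigl(U(x_{i-1})+U(x_{i+1})\bigr)+|\lambda|d_i,\\
V(x_i)&\leq|\kappa|\bigl(V(x_{i-1})+V(x_{i+1})\bigr)+2|\lambda|d_i .
\end{align*}
Now \eqref{comp} and Cauchy's inequality give
\[
\Bigl|\sum_i\langle x_i,x_i\rangle\Bigr|\leq\sum_iU(x_i)V(x_i)\leq\frac{2|\lambda|^2D}{\delta^2}.
\]
Together with \eqref{area} this yields $\delta\leq2|\lambda|\sqrt{\tan(|\theta|/2)}$. Multiplying by $|1+t|$ we get \eqref{region}.

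Let $b=|\theta|/2$. Since $|1+\alpha|\geq2\sqrt r\cos b$, inequality \eqref{region} implies
\[
1-\cos\frac\pi n\leq(1-\cos b)+\sqrt{\tan b}.
\]
For $n\geq3$ the left side is at least $4.5/n^2$. If $b\leq16/n^4$, then $\tan b\leq1.02\,b$, and the right side is at most $(0.18+4.04)/n^2$. This is impossible, which proves the second statement.

Finally, the inequality $|1+t|>2\sqrt r+2r\sqrt{\tan(|\theta|/2)}$ defines an open subset of the disk. It contains $(0,1)$, and by \eqref{region} it contains no zeros.
\end{proof}

\section{Theorem 3: Lower and upper bounds on the modulus of zeros}

\begin{thm3}
Every zero $\alpha$ of the Alexander polynomial of a positive $n$-braid link satisfies $r_n\leq|\alpha|\leq r_n^{-1}$. The constant $r_n$ is best possible, even for knots.
\end{thm3}

\begin{proof}
The number $r_n$ is the root of $r+2\sqrt r\cos(\pi/n)=1$. As a Lyapunov function we use a weighted maximum norm, as in the theory of chaotic relaxation \cite{CM}. Let $e_i=\sin(\pi i/n)$ and $\|x\|_*=\max_i|x_i|/e_i$. Note that $e_{i-1}+e_{i+1}=2\cos(\pi/n)\,e_i$.

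Suppose $r<r_n$, so that $\eta=r+2\sqrt r\cos(\pi/n)<1$. By \eqref{rule}, $|(R_ix)_i|\leq\eta e_i\|x\|_*$. Thus no $R_i$ increases the norm. Since every coordinate is changed at least once, $\|B(t)x\|_*\leq\eta\|x\|_*$. So $\rho(B(t))<1$, and $t$ is not a zero.

For sharpness take $\beta=\prod_{i\text{ even}}\sigma_i^c\prod_{i\text{ odd}}\sigma_i^c$ with $c$ odd. Its closure is a knot. For $|t|<1$ and $c\to\infty$, the map $R_i^c$ tends to $x_i\mapsto\kappa(x_{i-1}+x_{i+1})$. Put $\zeta=2\kappa\cos(\pi/n)$. The vector with odd coordinates $e_i$ and even coordinates $\zeta e_i$ is an eigenvector of the limit of $B(t)$, with eigenvalue $\zeta^2$.

If $t=-r$ and $r_n<r<1$, then $|\zeta|=2\sqrt r\cos(\pi/n)/(1-r)>1$. So $\rho(B(t))>1$ for large $c$. By Lemma \ref{limit} there are zeros of modulus less than $r$.
\end{proof}

\begin{rem}
If $2\pi/n<\theta<\pi$ and $r$ is close to $1$, then again $|\zeta|>1$. So the angle $32/n^4$ in Theorem 2 cannot be replaced by an angle larger than $2\pi/n$.
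\end{rem}

\section{Theorem 4: Log-concavity of the Conway polynomial}

\begin{thm4}
The sequence $a_0,\ldots,a_g$ is log-concave for every positive 3-braid link and, for each $n$, for all but finitely many positive $n$-braid links.
\end{thm4}

We use the following standard facts (\cite{VB}, \cite{Cr}, \cite{Ho}). For a positive $n$-braid link given by a word of length $N$, the polynomial $\nabla$ is monic of degree $N-n+1$ and has non-negative integer coefficients. The exponent $h$ is the number of components minus one, so $h<n$. Write
\[
P(x)=\sum_ka_kx^k=\prod_{j=1}^g(x+w_j).
\]
Since $z^2=t-2+t^{-1}$, we have $w_j=2-\alpha_j-\alpha_j^{-1}$, where $\{\alpha_j,\alpha_j^{-1}\}$ runs over the pairs of zeros of $\Delta$ other than $1$.

\begin{proof}[Proof for $n=3$]
If $|\alpha_j|=1$, then $w_j>0$. Otherwise $\Re\alpha_j<0$ by Theorem 1, so $\Re w_j>2$. Also $|\Im w_j|\leq r_3^{-1}-r_3=\sqrt5$ by Theorem 3. Hence $|w_j|\leq2\Re w_j$, and the polynomial $x^2+2\Re(w_j)x+|w_j|^2$ is log-concave. A product of log-concave polynomials with positive coefficients is log-concave \cite{Sta}.
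\end{proof}

From now on $n$ is fixed and $N$ is large. The letters $c,C$ denote positive constants depending only on $n$, which may change from line to line.

\begin{lem}\label{zeros}
(i) We have $|w_j|\leq8$. There is $\delta=\delta(n)>0$ such that $|\arg w_j|\leq\pi-2\delta$, and $w_j>0$ whenever $|w_j|\leq\delta$.

(ii) Every arc of length $\ell$ in $\{e^{i\theta}:0<\theta<2\pi/n\}$ contains at least $cN\ell-1$ zeros of $\Delta$.

(iii) $\sum_jw_j=N+O(1)$.
\end{lem}

\begin{proof}
(i) The first claim follows from Theorem 3. By Theorems 2 and 3, the zeros off the circle lie in a compact set disjoint from $[0,\infty)$. The corresponding $w_j$ therefore lie in a compact set disjoint from $(-\infty,0]$.

(ii) On the arc the eigenvalues of $B(t)$ have modulus $1$, by Lemma \ref{energy}, and their product is $(-t)^N$. Choose their arguments continuously. One of these increases by at least $N\ell/(n-1)$, and each passage through a multiple of $2\pi$ gives a zero.

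(iii) We have $\sum_jw_j=N-n+1+\Delta'(0)$. By the proof of Theorem 3, $|\det(E-B(t))|\leq2^{n-1}$ for $|t|\leq1/10$. So $\Delta'(0)$ is bounded, by \eqref{burau} and Cauchy's estimate.
\end{proof}

For $x>0$ put
\[
m(x)=\sum_j\min\Bigl(\frac{x}{|w_j|},\frac{|w_j|}{x}\Bigr),
\]
and let $m_0(x)$ be the part of this sum with $|w_j|\leq\delta$. Applying Lemma \ref{zeros}(ii) to the arc $\sqrt x\leq\theta\leq2\sqrt x$, we get for small $x$
\begin{equation}\label{m0}
m_0(x)\geq cN\sqrt x-1 .
\end{equation}

\begin{lem}\label{decay}
For all $x>0$ and $|\phi|\leq\pi$,
\begin{equation}\label{gauss}
|P(xe^{i\phi})|\leq C\,P(x)\,e^{-c\,m(x)\phi^2}.
\end{equation}
Moreover $\nabla(z)\leq C(1+z)^N$ for $0<z\leq1$.
\end{lem}

\begin{proof}
Let $L=\log|P(xe^{i\phi})/P(x)|$.

a) Let $x$ be small. For $w>0$,
\[
\frac{|xe^{i\phi}+w|^2}{(x+w)^2}=1-\frac{2xw(1-\cos\phi)}{(x+w)^2}.
\]
So the factors with $|w_j|\leq\delta$ contribute at most $-c\,m_0(x)\phi^2$ to $L$. The other factors contribute an even function of $\phi$ which vanishes at $0$ and has second derivative $O(Nx)$. Also $m(x)=m_0(x)+O(Nx)$. By \eqref{m0}, $Nx\leq C\sqrt x\,(m_0(x)+1)$. Hence \eqref{gauss} holds for $x\leq x_0$, where $x_0=x_0(n)$ is small enough.
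\smallskip

b) Let $x\geq16$, and put $p_k=\sum_jw_j^k$. Then
\[
L=\sum_{k\geq1}(-1)^{k-1}\frac{p_k}{kx^k}(\cos k\phi-1).
\]
By Lemma \ref{zeros}, the first term is at most $-cN\phi^2/x$ and the others sum to $O(N\phi^2/x^2)$. Since $m(x)\leq8N/x$, inequality \eqref{gauss} holds for $x\geq x_1$, where $x_1=x_1(n)\geq16$ is large enough.
\smallskip

c) For $x_0\leq x\leq x_1$ we use the random walk on permutations defined by the Hecke algebra (compare \cite{DR}). Let $T_u$ be the positive permutation braid of $u\in S_n$, let $l(u)$ be its length, and let $s_i$ be the transposition of $\sigma_i$. The skein relation $\sigma_i^2=1+z\sigma_i$ gives
\[
T_u\sigma_i=\begin{cases}T_{us_i}&\text{if } l(us_i)>l(u)\quad\text{(an ascent)},\\ T_{us_i}+zT_u&\text{if } l(us_i)<l(u)\quad\text{(a descent)}.\end{cases}
\]
Call the term $zT_u$ a pause. Expanding $\beta=\sum_uA_u(z)T_u$ letter by letter, we get $\nabla=\sum_uA_u\nabla_u$, where $\nabla_u$ is the Conway polynomial of the closure of $T_u$.

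Define $\tau>1$ by $\tau-\tau^{-1}=|z|$, and consider the norm $\sum_u|A_u|\tau^{l(u)}$. For $z>0$ each letter multiplies this norm by exactly $\tau$. As $\tau\leq1+z$, the last claim of the lemma follows.

For $z>0$ the normalized weights form a Markov chain which, at a descent, pauses with probability $1-\tau^{-2}$. Consider the last occurrence in $\beta$ of each generator. With probability at least $(1-\tau^{-2})^{n-1}$ the chain ascends or pauses at all these $n-1$ letters. In that case the final $T_u$ contains every generator, because multiplication by $s_j$ does not affect the presence of $s_i$ for $i\neq j$. Then $\nabla_u(z)>0$. Hence
\begin{equation}\label{lower}
\nabla(z)\geq c\,\tau^N\qquad\text{for } z>0,\ x_0\leq z^2\leq x_1 .
\end{equation}

Now let $z^2=xe^{i\phi}$. Cut $\beta$ into blocks of $n(n-1)+1$ letters and a remainder. In each block some two strands cross at least three times. Start the block at any $u$. The walk without pauses meets these crossings alternately as ascents and descents. Let a second walk pause at the first such descent. This interchanges the labels of the two strands, so their next crossing is now a descent. Let the second walk pause there too. It then rejoins the first walk.

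So, in the expansion of $T_u$ times the block, some coefficient is $1+z^2$ plus a polynomial with non-negative coefficients. Since $1+|z|^2-|1+z^2|\geq c\phi^2$, a block multiplies the norm by at most $\tau^{n(n-1)+1}(1-c\phi^2)$. Therefore $|\nabla(z)|\leq C\tau^Ne^{-cN\phi^2}$. With \eqref{lower} and $m(x)\leq N$ this gives \eqref{gauss}.
\end{proof}

\begin{proof}[Proof of Theorem 4 for general $n$]
Suppose there is a sequence of words with $N\to\infty$, and of indices $0<k<g$, such that $a_k^2<a_{k-1}a_{k+1}$. After passing to a subsequence we are in one of three cases.
\smallskip

a) $k\leq N^{1/5}$. Write $P=a_0P_0P_1$, where $P_0=\sum_ib_ix^i$ is the product of the factors $1+x/w_j$ with $0<w_j\leq\delta$. Number these $w_j$ in increasing order. By Lemma \ref{zeros}(ii) there are at least $cN$ of them, and $w_{k+1}\leq Ck^2/N^2$.

Every set of $i$ indices misses one of $1,\ldots,i+1$. So $(i+1)b_{i+1}\geq b_i/w_{i+1}$, and $b_i/b_{i+1}\leq Ck^3/N^2$ for $i\leq k$. The coefficient of $x^i$ in $P_1$ has modulus at most $(CN)^i$. Hence
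\[
a_i=a_0b_i\bigl(1+O(k^3/N)\bigr),\qquad i\leq k+1 .
\]
Newton's inequality gives $b_k^2\geq(1+1/k)\,b_{k-1}b_{k+1}$. Since $k^3/N=o(1/k)$, this is a contradiction.
\smallskip

b) $j=g-k$ is constant. We have $p_1\sim N$ and $p_i=O(N)$ for each fixed $i$. By Newton's identities $a_{g-i}\sim N^i/i!$. So $a_k^2/(a_{k-1}a_{k+1})\to(j+1)/j>1$, a contradiction.
\smallskip

c) $k>N^{1/5}$ and $g-k\to\infty$. Here we use a local limit argument of a standard kind (compare \cite{LPRS}). Choose $x>0$ with $xP'(x)/P(x)=k$, and put $m=m(x)$.

We first show that $m\to\infty$. Since $\log P(e^u)$ is convex and $P(x)\geq1$, we have $k\leq\log P(ex)$. If $N^2x$ were bounded along a subsequence, the last claim of Lemma \ref{decay} and the monotonicity of $P$ would give $P(ex)=O(N^h)$. Then $k=O(\log N)$, which is false. So $N\sqrt x\to\infty$. For $x\leq x_0$ the claim now follows from \eqref{m0}. For $x_0\leq x\leq x_1$ we have $m\geq c\,m(x_0)$. For $x\geq x_1$ we have $g-k=\sum_jw_j/(x+w_j)\leq2m$.

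Let $f_j=a_jx^j/P(x)$. This is a probability distribution with mean $k$. Let $\sigma^2$ be its variance, and put $F(\phi)=e^{-ik\phi}P(xe^{i\phi})/P(x)$. By Lemma \ref{zeros}(i), $|xe^{i\phi}+w_j|\geq c(x+|w_j|)$ for $|\phi|\leq\delta$. So the second and third derivatives of $\log F$ are $O(m)$ there. Thus $\sigma^2\leq Cm$ and
\[
\log F(\phi)=-\sigma^2\phi^2/2+O(m|\phi|^3).
\]
Comparing this with \eqref{gauss} at a small fixed $\phi$, we get $\sigma^2\geq cm$. Now
\[
2f_k-f_{k-1}-f_{k+1}=\frac1{2\pi}\int_{-\pi}^{\pi}F(\phi)(2-2\cos\phi)\,d\phi .
\]
Substitute $\phi=u/\sigma$. By \eqref{gauss} and dominated convergence, the right side is asymptotic to $\sigma^{-3}/\sqrt{2\pi}$. So eventually $2f_k>f_{k-1}+f_{k+1}\geq2\sqrt{f_{k-1}f_{k+1}}$. This gives $a_k^2>a_{k-1}a_{k+1}$, a contradiction.

Hence $N$ is bounded on the exceptional words, and there are finitely many of them.
\end{proof}

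\section{Open questions}

\noindent
1) What is the largest angle $\theta_n$ such that, for positive $n$-braid links, all zeros with $|\arg\alpha|\leq\theta_n$ lie on the unit circle? We know its value for $n=3$, and $32/n^4\leq\theta_n\leq2\pi/n$ in general. Is it of order $1/n$?
\medskip

\noindent
2) What is the closure of the set of all zeros for positive 3-braid links?
\medskip

\noindent
3) Is some neighborhood of $(0,1)$ free of zeros for all non-split positive links?
\medskip

\noindent
4) Are there any exceptions in Theorem 4?

\end{document}
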